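\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{egg}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\DCPO}{\mathsf{DCPO}}
\newcommand{\CPO}{\mathsf{CPO}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\RMnd}{\mathsf{RMnd}}
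\newcommand{\Sig}{\mathsf{Sig}}
\newcommand{\Ins}{\mathsf{Ins}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
\newcommand{\CAT}{\text{-}\mathsf{CAT}}
\newcommand{\ob}{\operatorname{\mathsf{ob}}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{\Large\textbf{Presentations and algebraic colimits of monads\\
enriched in domains, for arbitrary arities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the theory of presentations of enriched monads holds for
arbitrary small sets of arities over the category $\DCPO$ of
directed-complete posets, and also over pointed dcpos and sup-lattices. None
of these bases is locally presentable or even locally bounded. The central
result is that every small orthogonality class in a $\DCPO$-enriched presheaf
category is reflective. It follows that models of small weighted limit
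sketches are reflective, that every small presentation presents a monad, and
that the resulting monads have algebraic colimits and are monadic over
signatures. Free algebras are obtained as completions by $\kappa$-directed
ideals. In particular, for countably presentable arities the free dcpo-algebra
is the $\aleph_1$-ideal completion of the free $\omega$-cpo-algebra. These
results lie outside the existing frameworks: we prove that every small
eleutheric subcategory of arities in $\DCPO$ consists of discrete objects, and
we exhibit a finitely presented monad on $\DCPO$ that is not a left Kan
extension from any small subcategory.
\end{abstract}

\section{Introduction}

The description of algebraic structures by operations and equations rests on
one existence theorem: every presentation has free algebras, and so determines
a theory or monad that no longer depends on the chosen operations \cite{Law}.
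Kelly and Power \cite{KP} carried this theorem into enriched category theory.
There an arity is an object $J$ of a $\V$-category $\C$, and an operation of
arity $J$ on an object $A$ is defined on the hom-object $\C(J,A)$. For $\V$
and $\C$ locally finitely presentable, they showed that the monads with
finitary presentations are the finitary $\V$-monads, and Lack \cite{Lack}
proved that these are monadic over signatures. Bourke and Garner \cite{BG}
later treated all small dense subcategories of arities, with $\V$ and $\C$
locally presentable.

Many closed categories are not locally presentable, and Lucyshyn-Wright and
Parker \cite{LP} set out to extend the theory to them. They obtain free
monads, algebraic colimits, monadicity over signatures, and presentations for
subcategories of arities that are \emph{bounded} and \emph{eleutheric}. In
\cite{LP3} they obtain free algebras and algebraic colimits for every small
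subcategory of arities, provided that $\V$ is \emph{locally bounded} and $\C$
is a category of models of a limit theory. In both papers these existence
results come from Kelly's transfinite constructions (\cite{K80},
\cite[Chapter 6]{K82}), which require a cardinal bound on the functors
involved.

Two widely used bases remain outside this theory. One is the cartesian closed
category $\DCPO$ of domain theory and denotational semantics \cite{AJ}. The
other is the category $\Sup$ of sup-lattices, which underlies the theory of
locales and quantales \cite{JT}. Neither is locally bounded
(\ref{notbounded}). Free algebras in $\DCPO$ have been studied for decades
\cite{ANR,AJ,JMV,ADV,Par,CWG}, but the general existence theorems that we know
of concern \emph{discrete} arities. Other arities arise naturally. An
operation that reads a value from a domain $D$ has arity $D$, an axiom with
hypothesis $x\le y$ has as its arity the two-element chain $\two$, and
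composition in an internal category is defined on a pullback. The general
theory of algebraic effects has been developed over $\omega$-cpos \cite{HPP},
where local presentability is available.

The classical argument for discrete arities bounds the size of a generated
subalgebra by closing first under the operations and then under directed
joins. It fails already for the arity $\two$. If $x\le\bigvee_n c_n$ but $x$
lies below no $c_n$, then the pair $(x,\bigvee_n c_n)$ is a new input for the
operation, and continuity need not determine its value. Moreover, without
enrichment free algebras can fail to exist. Complete Boolean algebras are
dcpos with finitely many operations and axioms, and there is no free one on
countably many generators \cite{Gai,Hal}.

Our first aim is to prove that the \emph{enriched} theory nevertheless holds
over these bases, with no condition on the arities beyond their forming a
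small set. Let $\V$ be $\DCPO$, $\Sup$, or any of the bases in \ref{bases},
and let $\C$ be a $\V$-category of models of a small weighted limit sketch,
for instance $\V$ itself. We prove that every small presentation in $\C$
presents a $\V$-monad, and that the monads presented with a given set of
arities have algebraic colimits and are monadic over signatures. The arities
need not be bounded, eleutheric, or dense. All of this follows from Theorem
\ref{main}, which establishes for $\DCPO$ the reflection theorem that Kelly
proved for locally bounded bases.

Our second aim is to describe the monads so obtained. On $\DCPO$, each of
their values is an ideal completion of a free algebra in a locally presentable
category (\ref{comparison}). One consequence is that dcpo models and
$\omega$-cpo models of a theory of countable rank satisfy the same
inequalities (\ref{omega}). On the other hand, even a finitely presented monad
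on $\DCPO$ can fail to be $\J$-ary, in the sense of \cite{LP}, for every small
$\J$ (\ref{norank}).

The method is to solve each universal problem among posets having directed
joins of size less than $\kappa$, for a cardinal $\kappa$ that depends on the
generators as well as on the presentation, and then to adjoin the remaining
directed joins freely. For uncountable $\kappa$ this completion preserves
$\kappa$-small weighted limits, so it takes models to models. The completion
is classical (cf.\ \cite{Mes,Mad}). Its preservation of products and inserters
is the posetal case of a theorem of Ulmer on accessible categories, for which
see Positselski \cite[2.1, 4.1]{Pos}; related statements are \cite[3.1]{CR}
and \cite[5.5.5]{Ste}. We include the short direct proof. What is new here is
its use in place of boundedness, and the existence theorems that result. The
passage from free algebras to monadicity and colimits follows ideas of
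\cite{Lack,BG,LP2,LP3}, but we give full proofs since our hypotheses differ.
Our results do not include those of \cite{LP} for $\V$-categories that are not
sketchable; over $\DCPO$, some such restriction on $\C$ is unavoidable
(\ref{needsketch}).

The paper proceeds as follows. Terminology is fixed in \S\ref{background}. In
\S\ref{ideals} we study the completion by $\kappa$-ideals, and in
\S\ref{reflection} we use it to prove the reflection theorem. The next three
sections concern any base for which this theorem holds: \S\ref{closure} treats
inserters and equifiers, \S\ref{presentations} constructs free algebras, and
\S\ref{monadicity} proves monadicity over signatures and the existence of
algebraic colimits. In \S\ref{examples} we transfer the reflection theorem to
further bases and give examples. The free algebras are described in
\S\ref{free}. In \S\ref{limits} we show that the earlier hypotheses fail over
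$\DCPO$ and that ours cannot be dropped. The results are collected in
\S\ref{summary}.

\section{Notation and background}\label{background}

We follow the notation of \cite{K82}. A \emph{base} is a symmetric monoidal
closed category $\V$ that is locally small, complete, and cocomplete.
Adjoints, reflections, limits, and density are meant in the enriched sense
unless they are called ordinary. No large cardinal axioms are used.

\begin{para}\label{orth}
For a class $\Theta$ of morphisms in a $\V$-category $\C$, let $\Theta^\perp$
be the full sub-$\V$-category on those $X$ for which $\C(\theta,X)$ is
invertible in $\V$ for all $\theta\in\Theta$. It is closed under weighted
limits. If $\Theta$ is small, we call $\Theta^\perp$ a \textbf{small
orthogonality class}. If $G:\D\to\C$ has a left adjoint $F$, then
\begin{equation}\label{preimage}
G^{-1}(\Theta^\perp)=(F\Theta)^\perp .
\end{equation}
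If $\C$ is cotensored, then $\Theta^\perp$ is reflective as soon as it is
reflective in the ordinary sense \cite[4.85]{K82}.
\end{para}

\begin{defn}
A base $\V$ has the \textbf{reflection property} if, for every small
$\V$-category $\A$, every small orthogonality class in $[\A,\V]$ is
reflective. A $\V$-category is \textbf{sketchable} if it is equivalent to a
small orthogonality class in some such $[\A,\V]$.
\end{defn}

The models in $\V$ of a small weighted limit sketch form a small orthogonality
class \cite[\S6.3]{K82}. For $\V=\Set$, the sketchable categories are the
locally presentable ones.

\begin{theo}[Kelly {\cite[6.5]{K82}}]\label{kelly}
Every locally bounded base has the reflection property. In particular, so does
every locally presentable base. \qed
\end{theo}

\begin{para}
The \textbf{inserter} $\Ins(P,Q)$ of $\V$-functors $P,Q:\C\to\D$ has as
objects the pairs $(X,\,x:PX\to QX)$. Its hom-object from $(X,x)$ to $(Y,y)$
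is the equalizer of the two evident morphisms
$\C(X,Y)\rightrightarrows\D(PX,QY)$. The \textbf{equifier} of $\V$-natural
transformations $\alpha,\beta:P\to Q$ is the full sub-$\V$-category of $\C$ on
those $X$ with $\alpha_X=\beta_X$.
\end{para}

\begin{para}\label{semantics}
Let $\Mnd(\C)$ be the category of $\V$-monads on $\C$. The functor
$\Mnd(\C)^\op\to\V\CAT/\C$ given by $\T\mapsto\T\Alg$ is fully faithful
\cite[Chapter II]{Dub}, and the objects in its essential image are
\emph{strictly monadic} over $\C$. A colimit of monads is \textbf{algebraic}
if this functor sends it to a limit. Thus a small diagram of monads $\T_k$ has
an algebraic colimit $\T$ exactly when $\T\Alg\cong\lim_k\T_k\Alg$ over $\C$
\cite[9.2.2]{LP}.
\end{para}

\begin{para}
Directed sets are nonempty. A \emph{dcpo} is a poset with all directed joins,
and a map is \emph{continuous} if it preserves them. A \emph{sub-dcpo} is a
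subset closed under directed joins. The category $\DCPO$ is a cartesian closed
base. Its limits are formed as for posets, and $[X,Y]$ is the set of
continuous maps with the pointwise order. A $\DCPO$-functor is a functor that
is continuous on hom-dcpos, and every natural transformation between
$\DCPO$-functors is enriched.
\end{para}

\section{Completion by \texorpdfstring{$\kappa$}{kappa}-ideals}\label{ideals}

In this section $\kappa$ is an \emph{uncountable} regular cardinal, and
\emph{$\kappa$-small} means of cardinality less than $\kappa$.

\begin{para}\label{cpo}
A \textbf{$\kappa$-cpo} is a poset with joins of all $\kappa$-small directed
subsets, and a map is \textbf{$\kappa$-continuous} if it preserves these. We
obtain a category $\CPO_\kappa$, which for $\kappa=\aleph_1$ is the category
of $\omega$-cpos. The following facts are standard for $\omega$-cpos and are
proved in the same way for any $\kappa$. The category $\CPO_\kappa$ is a
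cartesian closed base, whose internal hom $[B,B']_\kappa$ has the pointwise
order. Limits and $\kappa$-filtered colimits are formed as for posets. The
chain $\two$ is a $\kappa$-presentable strong generator. Hence $\CPO_\kappa$
is locally $\kappa$-presentable, and its $\kappa$-presentable objects form the
closure of $\two$ under $\kappa$-small colimits (see \cite[1.20]{AR} and its
proof).

Every $\kappa$-cpo $J$ with $2^{|J|}<\kappa$ is $\kappa$-presentable. Indeed,
a morphism from $J$ to a $\kappa$-filtered colimit lifts as a function to some
stage. Its $\kappa$-continuity amounts to fewer than $\kappa$ conditions, all
of which hold at a later stage.
\end{para}

\begin{defn}
A \textbf{$\kappa$-ideal} of a $\kappa$-cpo $B$ is a down-set $I\subseteq B$
in which every $\kappa$-small subset has an upper bound. We write $LB$ for the
poset of $\kappa$-ideals under inclusion, and $\eta:B\to LB$ for the
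order-embedding $b\mapsto\dn b$.
\end{defn}

If $B$ is $\kappa$-small, then every $\kappa$-ideal has a greatest element, so
$\eta$ is invertible.

\begin{prop}\label{Ladj}
The poset $LB$ is a dcpo, $\eta$ is $\kappa$-continuous, and restriction along
$\eta$ is an order-isomorphism $[LB,X]\cong[B,X]_\kappa$ for every dcpo $X$.
Thus $L$ is left adjoint to the inclusion $\DCPO\to\CPO_\kappa$, with
$(Lf)(I)=\dn f(I)$. Each map $L:[B,B']_\kappa\to[LB,LB']$ is
$\kappa$-continuous.
\end{prop}

\begin{proof}
A $\kappa$-ideal is closed under joins of $\kappa$-small directed subsets,
since it contains an upper bound of each such subset. This shows that $\eta$
is $\kappa$-continuous.

Let $D$ be the union of a directed set of $\kappa$-ideals. Let $D^+$ consist
of the elements lying below the join of some $\kappa$-small directed subset of
$D$. Since $D$ is directed and $\kappa$ is uncountable, every $\kappa$-small
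subset of $D$ lies in a $\kappa$-small directed one. By the regularity of
$\kappa$, it follows that $D^+$ is a $\kappa$-ideal. By the first paragraph it
is the least one containing $D$. So $LB$ is a dcpo.

Given a $\kappa$-continuous $f:B\to X$, put $\bar f(I)=\bigvee f(I)$. This
extends $f$, and it is continuous because $\bigvee f(D^+)=\bigvee f(D)$. Each
$I\in LB$ is the directed join of the $\eta b$ with $b\in I$, so restriction
along $\eta$ also reflects the order. Finally, the action of $L$ on homs is
the composite $[B,B']_\kappa\to[B,LB']_\kappa\cong[LB,LB']$, whose first
factor is $[B,\eta]_\kappa$.
\end{proof}

\begin{theo}\label{flat}
The functor $L:\CPO_\kappa\to\DCPO$ preserves $\kappa$-small conical limits.
Moreover, for all $\kappa$-cpos $J$ and $B$ with $J$ $\kappa$-presentable, the
continuous extension
\[ c_{J,B}:L[J,B]_\kappa\longrightarrow[J,LB]_\kappa \]
of $[J,\eta]_\kappa$ is invertible.
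\end{theo}

\begin{proof}
\emph{Products.} Let $(B_i)$ be a $\kappa$-small family. The comparison map
sends a $\kappa$-ideal $I$ of $\prod_iB_i$ to the family of its projections
$\pi_iI$. We claim that $(I_i)\mapsto\prod_iI_i$ is inverse to it. Certainly
$\prod_iI_i$ is a $\kappa$-ideal with projections $I_i$. Conversely, given
$y\in\prod_i\pi_iI$, choose for each $i$ an element of $I$ whose $i$th
coordinate is $y_i$. These elements have an upper bound in $I$, which lies
above $y$. So $y\in I$.

\emph{Inserters.} Let $f,g:B\to B'$ be $\kappa$-continuous, and consider the
$\kappa$-cpo $E=\{b\in B\mid fb\le gb\}$. The map $LE\to LB$,
$I\mapsto\dn I$, is an order-embedding, since $E\cap\dn I=I$. Its image lies
in
\[ \{I\in LB\mid \dn f(I)\subseteq\dn g(I)\}. \]
Conversely, let $I$ belong to this set and let $b_0\in I$. As $I$ is directed,
we can successively choose $b_{n+1}\in I$ with $b_n\le b_{n+1}$ and
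$fb_n\le gb_{n+1}$. Since $\kappa$ is uncountable, $b=\bigvee_nb_n$ exists and
lies in $I$, and
\[ fb=\bigvee_nfb_n\le\bigvee_ngb_{n+1}=gb. \]
So $I\cap E$ is cofinal in $I$. It is therefore a $\kappa$-ideal of $E$ whose
image is $I$.

The equalizer of $f$ and $g$ is the inserter of
$(f,g),(g,f):B\to B'\times B'$. Hence $L$ preserves equalizers, and so all
$\kappa$-small conical limits.

\emph{Exponentials.} The object $[\two,B]_\kappa$ is the inserter of the two
projections $B\times B\to B$, so $c_{\two,B}$ is invertible. The map $c_{J,B}$
is natural in $J$ and $B$. By what we have just proved, both its domain and
its codomain send $\kappa$-small colimits in $J$ to limits. The class of those
$J$ for which it is invertible is therefore closed under $\kappa$-small
colimits, and the result follows from \ref{cpo}.
\end{proof}

\section{The reflection theorem for dcpos}\label{reflection}

\begin{theo}\label{main}
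The base $\DCPO$ has the reflection property.
\end{theo}

\begin{proof}
Let $\A$ be a small $\DCPO$-category, let $\Theta$ be a small set of morphisms
in $[\A,\DCPO]$, and let $X\in[\A,\DCPO]$. We construct a reflection of $X$
into $\Theta^\perp$. Let $\mathcal P$ consist of $X$ and the domains and
codomains of the members of $\Theta$. Choose an uncountable regular cardinal
$\kappa>|\ob\A|$ such that $2^{|Y|}<\kappa$ whenever $Y$ is a hom-dcpo of $\A$
or a value of some $P\in\mathcal P$. A map from such a $Y$ to a dcpo is
continuous if and only if it is $\kappa$-continuous.

Regard $\A$ as a $\CPO_\kappa$-category, and write $\Nat(B,B')$ for the
hom-objects of $[\A,\CPO_\kappa]$. These are the posets of natural
transformations with $\kappa$-continuous components. Each $M\in[\A,\DCPO]$ is
also an object of $[\A,\CPO_\kappa]$, and by the choice of $\kappa$,
\begin{equation}\label{samehom}
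\Nat(P,M)=[\A,\DCPO](P,M)\qquad(P\in\mathcal P).
\end{equation}
Conversely, let $B\in[\A,\CPO_\kappa]$. By \ref{Ladj}, the functor
$LB=L\circ B$ is $\kappa$-continuous on the homs of $\A$, hence continuous on
them. So $LB\in[\A,\DCPO]$, and \ref{Ladj} gives order-isomorphisms
\begin{equation}\label{Lhom}
[\A,\DCPO](LB,M)\cong\Nat(B,M).
\end{equation}

For $P\in\mathcal P$, the poset $\Nat(P,B)$ is the equalizer of a pair
\[ \prod_{a\in\ob\A}[Pa,Ba]_\kappa\ \rightrightarrows\
   \prod_{f:a\to a'}[Pa,Ba']_\kappa , \]
where $f$ runs over the morphisms of $\A$. Both products are $\kappa$-small,
and each $Pa$ is $\kappa$-presentable. By \ref{flat} and the naturality of the
maps $c_{J,B}$, the functor $L$ carries this equalizer to the corresponding
one for $\Nat(P,LB)$. In other words, the continuous extension of
$\Nat(P,\eta)$ is an isomorphism
\begin{equation}\label{key}
L\,\Nat(P,B)\ \cong\ [\A,\DCPO](P,LB),
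\end{equation}
and it is natural in $P\in\mathcal P$.

Now $\CPO_\kappa$ is locally presentable. By \ref{kelly}, $X$ therefore has a
reflection $r:X\to B$ into the orthogonality class determined by $\Theta$ in
$[\A,\CPO_\kappa]$. For each $\theta\in\Theta$, the map $\Nat(\theta,B)$ is an
isomorphism of $\kappa$-cpos. Applying $L$ and using \eqref{key}, we find that
$[\A,\DCPO](\theta,LB)$ is invertible. Thus $LB\in\Theta^\perp$.

Finally, let $M\in\Theta^\perp$. By \eqref{samehom}, $M$ is also orthogonal to
$\Theta$ in $[\A,\CPO_\kappa]$. Hence \eqref{Lhom} and \eqref{samehom} give
order-isomorphisms
\[ [\A,\DCPO](LB,M)\cong\Nat(B,M)\cong\Nat(X,M)=[\A,\DCPO](X,M). \]
Their composite is precomposition with $\eta r:X\to LB$, which is a morphism
of $[\A,\DCPO]$ by \eqref{samehom}. So $\eta r$ is the required reflection.
\end{proof}

\begin{rmk}
The enrichment is used at the point where we apply $L$ to $\Nat(\theta,B)$.
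This map must be an isomorphism of posets, whereas ordinary orthogonality
would only make it a bijection. For ordinary orthogonality the theorem is
false (\ref{needenrich}).
\end{rmk}

\section{Inserters and equifiers of sketchable
\texorpdfstring{$\V$}{V}-categories}\label{closure}

Throughout this section $\V$ has the reflection property. A sketchable
$\V$-category is then reflective in some $[\A,\V]$. It is therefore complete
and cocomplete, and the reflections of the representables form a small dense
subcategory. The following lemma lets us make any given objects representable.

\begin{lem}\label{nerve}
Every small set of objects of a sketchable $\V$-category $\C$ lies in a small
full subcategory $\G$ for which the nerve $N:\C\to[\G^\op,\V]$, $NX=\C(-,X)$,
is fully faithful and has a small orthogonality class as its essential image.
\end{lem}

\begin{proof}
Let $\C=\Theta^\perp\subseteq[\A,\V]$, with reflector $R$. Let $\G$ consist of
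the given objects and the objects $ka=R\A(a,-)$, so that $k$ is a $\V$-functor
$\A\to\G^\op$. Write $k^*$ for restriction along $k$, and $k_!$ for its left
adjoint. Then $k^*N$ is isomorphic to the inclusion of $\C$. Since $\G$
contains a dense subcategory, $N$ is fully faithful \cite[5.13]{K82}.

Let $\Psi$ consist of $k_!\Theta$ and the counits $k_!k^*NG\to NG$ for
$G\in\G$. A presheaf $M$ lies in $\Psi^\perp$ if and only if $k^*M\in\C$ and
each of the morphisms
\[ MG\cong[\G^\op,\V](NG,M)\xrightarrow{\ k^*\ }[\A,\V](G,k^*M) \]
is invertible. These morphisms are $\V$-natural in $G$, so in that case
$M\cong Nk^*M$. Conversely, $M=NX$ satisfies both conditions, because $N$ and
$k^*N$ are fully faithful.
\end{proof}

\begin{prop}\label{closureprop}
Let $\C$ and $\D$ be sketchable, and let $P,Q:\C\to\D$ have left adjoints.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Every small orthogonality class in $\C$ is sketchable and reflective in
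$\C$. Small products of sketchable $\V$-categories are sketchable.
\item The equifier of any $\alpha,\beta:P\to Q$ is a small orthogonality class
in $\C$.
\item The inserter $\Ins(P,Q)$ is sketchable, and its projection $U$ to $\C$
has a left adjoint.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\C=\Theta^\perp\subseteq[\A,\V]$, then the class determined in $\C$ by
$\Psi$ is $(\Theta\cup\Psi)^\perp$. It is reflective in $[\A,\V]$, hence in
$\C$. For products, apply \eqref{preimage} to the projections of
$\prod_i[\A_i,\V]\cong[\coprod_i\A_i,\V]$.

For (2) and (3), we may compose with a reflective embedding and so assume that
$\D=[\B,\V]$. Then $PX\cong\C(p-,X)$ and $QX\cong\C(q-,X)$, where
$p,q:\B^\op\to\C$ are the restrictions of the left adjoints to the
representables.

(2) By the Yoneda lemma, the components of $\alpha$ and $\beta$ at $b\in\B$
are induced by a pair $qb\rightrightarrows pb$. Let $\theta_b$ be its
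coequalizer. Then $\C(\theta_b,X)$ is the equalizer of $(\alpha_X)_b$ and
$(\beta_X)_b$, so it is invertible exactly when these are equal.

(3) Choose $\G$ as in \ref{nerve}, containing the images of $p$ and $q$, and
let $\Psi^\perp$ be the essential image of $N$. Regard $p$ and $q$ as
$\V$-functors $\B\to\G^\op$, so that $P\cong p^*N$ and $Q\cong q^*N$. Let
$\two_\V$ be the free $\V$-category on an arrow. The category of small
$\V$-categories is cocomplete \cite{Wol}, so we may let
$\tau:\G^\op\to\mathscr T$ be the pushout of $\B+\B\to\two_\V\otimes\B$ along
$(p,q)$. The functor $[-,\V]$ sends this pushout to a pullback, since
$\V$-functors $\mathscr X\to[\mathscr T,\V]$ correspond to $\V$-functors
$\mathscr T\to[\mathscr X,\V]$ for small $\mathscr X$. That is,
$[\mathscr T,\V]\cong\Ins(p^*,q^*)$, with projection $\tau^*$.

Hence $N$ induces a fully faithful $\V$-functor $\Ins(P,Q)\to[\mathscr T,\V]$,
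whose essential image is $(\tau^*)^{-1}(\Psi^\perp)=(\tau_!\Psi)^\perp$. So
$\Ins(P,Q)$ is sketchable, and there is a reflector $R'$ onto it. Finally,
\[ \Ins(P,Q)(R'\tau_!NX,\,Y)\cong[\G^\op,\V](NX,\,NUY)\cong\C(X,UY), \]
so $R'\tau_!N$ is left adjoint to $U$.
\end{proof}

\begin{cor}\label{models}
Let $\C$ be sketchable. The models in $\C$ of any small weighted limit sketch
on a small $\V$-category $\A$ form a sketchable $\V$-category that is
reflective in $[\A,\C]$.
\end{cor}

\begin{proof}
Let $\C=\Theta^\perp\subseteq[\B,\V]$. Limits in $\C$ are pointwise. So a
model is a $\V$-functor $M:\A\otimes\B\to\V$ such that each $M(a,-)$ lies in
$\Theta^\perp$ and each $M(-,b)$ is a model in $\V$. By \eqref{preimage},
these form a small orthogonality class in $[\A\otimes\B,\V]$.
\end{proof}

\section{Presentations of \texorpdfstring{$\V$}{V}-monads}
\label{presentations}

Let $\J$ be any small set of objects in a cocomplete $\V$-category $\C$.

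\begin{defn}
A \textbf{$\J$-signature} is a family $\Sigma=(\Sigma J)_{J\in\J}$ of objects
of $\C$, and these form the category $\Sig_\J(\C)=\C_0^{\J}$. A
\textbf{$\Sigma$-algebra} is an object $A$ with morphisms
\[ a_J:\C(J,A)\longrightarrow\C(\Sigma J,A)\qquad(J\in\J). \]
We call $a_J$ an operation of \emph{arity} $J$ and \emph{parameter}
$\Sigma J$. Several operations of one arity are combined by taking the
coproduct of their parameters. The $\V$-category $\Sigma\Alg$ is the inserter
of the two evident $\V$-functors $\C\to\V^{\J}$, with projection $U$.

An \textbf{equation} of arity $K\in\J$ is a pair of $\V$-natural
transformations $t,u:\C(K,U-)\to\C(Z,U-)$, for some $Z\in\C$. A
\textbf{$\J$-presentation} $P=(\Sigma,E)$ consists of a $\J$-signature and a
small set of equations. We write $P\Alg\subseteq\Sigma\Alg$ for the
intersection of the equifiers of the equations. We say that $P$
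\textbf{presents} a $\V$-monad $\T_P$ if $\T_P\Alg\cong P\Alg$ over $\C$. When
$E$ is empty we write $\T_\Sigma$ for $\T_P$.
\end{defn}

We shall describe morphisms of $\V$ by their action on variables. Each
variable is used exactly once in each expression, so this makes sense in any
base. An equation may involve an additional variable ranging over a fixed
$V\in\V$, which is absorbed by replacing $Z$ with the tensor $V\otimes Z$.

\begin{para}\label{derived}
For a $\V$-monad $\T$ and a $\T$-algebra $(A,a)$, write
$f\mapsto f^\sharp=a\circ Tf$ for the canonical morphism
$\C(K,A)\to\C(TK,A)$. The free algebra on $K$ represents $\C(K,U-)$. So, by
the Yoneda lemma, the $\V$-natural transformations $\C(K,U-)\to\C(Z,U-)$ on
$\T\Alg$ correspond bijectively to morphisms $t:Z\to TK$. The transformation
corresponding to $t$ is $f\mapsto f^\sharp t$, and $t$ is its value at the
unit $K\to TK$. Once $\T_\Sigma$ exists, an equation is thus a pair
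$Z\rightrightarrows T_\Sigma K$, and our presentations are those of
\cite[\S10]{LP}.
\end{para}

\begin{theo}\label{presents}
Suppose that $\V$ has the reflection property and that $\C$ is sketchable.
Then every $\J$-presentation $P$ presents a $\V$-monad, and $P\Alg$ is
sketchable. Conversely, if every presentation in every $[\A,\V]$ with $\A$
small presents a $\V$-monad, then $\V$ has the reflection property.
\end{theo}

\begin{proof}
By \ref{closureprop}(3), $\Sigma\Alg$ is sketchable and $U$ has a left
adjoint. Hence each $\C(K,U-)$ and $\C(Z,U-)$ has a left adjoint. By
\ref{closureprop}(1) and (2), $P\Alg$ is sketchable and reflective in
$\Sigma\Alg$. So $P\Alg\to\C$ has a left adjoint.

By the enriched monadicity theorem \cite[II.2.1]{Dub}, it remains to show that
this $\V$-functor creates coequalizers of pairs that are split in $\C$. By
transposition, $\Sigma\Alg$ is the $\V$-category of algebras for the
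endofunctor $\coprod_J\C(J,-)\otimes\Sigma J$. So $U$ creates such
coequalizers, as they are absolute. If $h:A\to A'$ is one of them, then each
$\C(K,Uh)$ is a split epimorphism. By naturality, $A'$ therefore satisfies
every equation that $A$ does.

For the converse, let $\Theta$ be a small set of morphisms in $\C=[\A,\V]$.
For each $\theta:J\to K$ in $\Theta$, take an operation $\C(J,A)\to\C(K,A)$
and two equations saying that it is inverse to $\C(\theta,A)$. Then
$P\Alg\cong\Theta^\perp$ over $\C$, so $\Theta^\perp$ is reflective.
\end{proof}

\begin{rmk}\label{amenable}
Under the hypotheses of \ref{presents}, suppose that $\J$ is a dense full
subcategory. Let $\J^\op\to\mathscr T$ be a \emph{pretheory}, that is, an
identity-on-objects $\V$-functor. Its concrete algebras are the objects $A$
equipped with an extension of $\C(-,A):\J^\op\to\V$ to $\mathscr T$. They are
the algebras for a presentation with
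$\Sigma J=\coprod_K\mathscr T(J,K)\otimes K$, whose equations express
functoriality and the extension condition. So every pretheory has free
algebras, which is to say that $\J$ is \emph{strongly amenable} \cite{LP3}.
The structure--semantics adjunction and monad--theory equivalence of that
paper therefore apply to every small subcategory of arities in $\C$.
\end{rmk}

\section{Monadicity over signatures and algebraic colimits}\label{monadicity}

In this section $\V$ has the reflection property, $\C$ is sketchable, and $\J$
is a small set of objects of $\C$. We write $\Mnd^\J(\C)$ for the full
subcategory of $\Mnd(\C)$ on the monads that have a $\J$-presentation. Their
underlying functors need not be Kan extensions from $\J$ (\ref{norank}), so we
cannot treat them as monoids in a category of such endofunctors, as is done in
\cite{Lack,LP}. We use relative monads instead (\cite{ACU,AM},
\cite[\S8]{LP2}).

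\begin{defn}
A \textbf{$\J$-relative monad} is a $\J$-signature $S$ with morphisms
$e_J:J\to SJ$ and $(-)^\dagger:\C(J,SK)\to\C(SJ,SK)$, for $J,K\in\J$, such
that
\[ f^\dagger e=f,\qquad e^\dagger=1,\qquad
   (g^\dagger f)^\dagger=g^\dagger f^\dagger . \]
A morphism is a map of signatures $\varphi:S\to S'$ with
\begin{equation}\label{relmor}
\varphi e=e',\qquad \varphi f^\dagger=(\varphi f)^\dagger\varphi .
\end{equation}
We obtain a category $\RMnd_\J(\C)$. Every $\V$-monad $\T$ restricts to a
relative monad $\T|_\J$, with $f^\dagger=f^\sharp$.

Each relative monad $S$ determines a $\J$-presentation $P_S$. Its signature is
$S$, with operations written $f\mapsto f^a$, and its equations are
\begin{equation}\label{relalg}
g^ae_K=g,\qquad (g^af)^a=g^af^\dagger
\qquad\bigl(g\in\C(K,A),\ f\in\C(J,SK)\bigr).
\end{equation}
\end{defn}

\begin{lem}\label{rel}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
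\item For every relative monad $S$, the monad presented by $P_S$ restricts to
a relative monad isomorphic to $S$.
\item Let $\T\in\Mnd^\J(\C)$ and $S=\T|_\J$. Then the $\V$-functor
$\Phi:\T\Alg\to P_S\Alg$ over $\C$ defined by $f^a=f^\sharp$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $SK$ is a $P_S$-algebra under $(-)^\dagger$. For any $P_S$-algebra
$A$, the second equation in \eqref{relalg} says that $g\mapsto g^a$ factors
through the subobject $P_S\Alg(SK,A)$ of $\C(SK,A)$. This factorization is
inverse to $h\mapsto he_K$, because $g^ae_K=g$ and
$(he_K)^a=he_K^\dagger=h$. So $SK$ is the free algebra on $K$, with unit
$e_K$, and the extension of $f\in\C(J,SK)$ to a homomorphism is $f^\dagger$.

(2) Identify $\T\Alg$ with $P\Alg$ for a $\J$-presentation $P=(\Sigma,E)$, and
let $FK$ be the free $P$-algebra on $K$. By \ref{derived}, the operations of
$P$-algebras have the form $f\mapsto f^\sharp\sigma_J$ for morphisms
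$\sigma_J:\Sigma J\to TJ$. Define $\Psi:P_S\Alg\to\Sigma\Alg$ over $\C$ by the
operations $f\mapsto f^a\sigma_J$. Then $\Psi\Phi$ is the inclusion of
$P\Alg$.

For $K\in\J$ and a $\Sigma$-algebra $B$, let
$\rho_B:\Sigma\Alg(FK,B)\to\C(K,B)$ be restriction along the unit. If
$(t,u)\in E$ has arity $K$, then $t\rho$ and $u\rho$ agree at the identity of
$FK$. So $t_B\rho_B=u_B\rho_B$ for all $B$, by the Yoneda lemma.

Now let $A$ be a $P_S$-algebra. By the proof of (1), $\rho_{\Psi A}$ has the
section
\[ \C(K,A)\cong P_S\Alg(\Phi FK,A)\xrightarrow{\ \Psi\ }\Sigma\Alg(FK,\Psi A),
   \qquad g\mapsto g^a . \]
Hence $t_{\Psi A}=u_{\Psi A}$, and $\Psi A$ is a $P$-algebra. But then
$\rho_{\Psi A}$ is invertible, with inverse $g\mapsto g^\sharp$. So
$g^a=g^\sharp$, that is, $\Phi\Psi A=A$. Thus $\Phi$ and $\Psi$ are mutually
inverse on objects. They commute with the faithful $\V$-functors to $\C$, so
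they are mutually inverse on hom-objects as well.
\end{proof}

\begin{theo}\label{package}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Restriction is an equivalence $\Mnd^\J(\C)\simeq\RMnd_\J(\C)$, and
$\Mnd^\J(\C)$ is coreflective in $\Mnd(\C)$.
\item The functor $\Mnd^\J(\C)\to\Sig_\J(\C)$ given by
$\T\mapsto(TJ)_{J\in\J}$ is monadic, with left adjoint
$\Sigma\mapsto\T_\Sigma$.
\item The category $\Mnd^\J(\C)$ has small colimits, and they are algebraic.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\T'$ be any $\V$-monad on $\C$. By \ref{derived}, the $\V$-functors
$\T'\Alg\to\Sigma\Alg$ over $\C$ correspond to families
$\varphi_J:\Sigma J\to T'J$, the operations being $f\mapsto f^\sharp\varphi_J$.
With \ref{semantics}, this gives the left adjoint in (2).

(1) Take $\Sigma$ to be a relative monad $S$. By \ref{derived}, the equations
\eqref{relalg} hold throughout $\T'\Alg$ if and only if they hold when $g$ is
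the unit $K\to T'K$. In that case $g^a=\varphi_K$, and they become
\eqref{relmor}. For $\T\in\Mnd^\J(\C)$ and $S=\T|_\J$, we therefore obtain
from \ref{semantics} and \ref{rel}(2) bijections
\[ \Mnd(\C)(\T,\T')\cong(\V\CAT/\C)(\T'\Alg,\,P_S\Alg)
   \cong\RMnd_\J(\C)(\T|_\J,\,\T'|_\J), \]
whose composite is restriction. So restriction is fully faithful on
$\Mnd^\J(\C)$, and it is essentially surjective by \ref{rel}(1). The same
bijections show that the monad presented by $P_{\T'|_\J}$ is a coreflection of
$\T'$.

(2) By (1) and Beck's theorem, it suffices to show that
$\RMnd_\J(\C)\to\Sig_\J(\C)$ creates coequalizers of pairs that are split in
$\Sig_\J(\C)$. Define an endofunctor $\Omega$ of $\Sig_\J(\C)$ by
\[ (\Omega S)K=K+\coprod_{J\in\J}\C(J,SK)\otimes SJ . \]
An $\Omega$-algebra is a signature with data $e$ and $(-)^\dagger$ subject to
no axioms, and a homomorphism is a map satisfying \eqref{relmor}. The
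forgetful functor from $\Omega$-algebras creates the coequalizers in question.
It remains to consider a homomorphism $\varphi:S\to S'$ such that $S$ is a
relative monad and $\varphi$ has a section $s$ in $\Sig_\J(\C)$, and to show
that $S'$ is a relative monad. Given variables $f',g'$ for $S'$, put $f=sf'$
and $g=sg'$. By \eqref{relmor},
\begin{gather*}
f'^{\dagger}e'=\varphi f^\dagger e=f',\qquad
e'^{\dagger}\varphi=\varphi e^\dagger=\varphi,\\
(g'^{\dagger}f')^\dagger\varphi=\varphi(g^\dagger f)^\dagger
=\varphi g^\dagger f^\dagger=g'^{\dagger}f'^{\dagger}\varphi .
\end{gather*}
Precomposing the last two identities with $s$ gives the remaining axioms.

(3) Let $k\mapsto\T_k$ be a small diagram in $\Mnd^\J(\C)$, and put
$S_k=\T_k|_\J$. By \ref{rel}(2), an object of $\lim_k\T_k\Alg$ is an object
$A$ of $\C$ with a $P_{S_k}$-algebra structure $a_k$ for each $k$, such that
\[ f^{a_k}=f^{a_{k'}}\circ(\T_v)_J
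   \qquad\bigl(v:k\to k',\ J\in\J,\ f\in\C(J,A)\bigr). \]
The hom-objects of the limit are the intersections of the subobjects
$P_{S_k}\Alg(A,B)$ of $\C(A,B)$. So the limit is $P\Alg$ for a
$\J$-presentation $P$ with signature $\coprod_kS_k$. By \ref{presents} and
\ref{semantics}, $\T_P$ is an algebraic colimit of the diagram.
\end{proof}

\section{Further bases and examples}\label{examples}

The reflection property passes from a base to any base that is sketchable over
it.

\begin{theo}\label{transfer}
Let $G:\V'\to\V$ be the right adjoint in a symmetric monoidal adjunction
between bases, and write $G_*$ for change of enrichment along $G$. If $\V$ has
the reflection property and the $\V$-category $\D=G_*\V'$ is sketchable, then
$\V'$ has the reflection property.
\end{theo}

\begin{proof}
Let $\A$ be a small $\V'$-category with set of objects $O$. We first show that
$G_*[\A,\V']$ is sketchable over $\V$. Define $\V$-functors
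$P,Q:\D^O\to\D^{O\times O}$ by
\[ (PX)_{a,b}=X_a,\qquad (QX)_{a,b}=[\A(a,b),X_b]. \]
They have left adjoints, because $\D$ is cocomplete and the 2-functor $G_*$
preserves the adjunctions $Z\otimes(-)\dashv[Z,-]$. An object of $\Ins(P,Q)$
is a family $X$ with morphisms $\A(a,b)\to[X_a,X_b]$. The unit and composition
laws for a $\V'$-functor are equifiers of $\V$-natural transformations
\[ X_a\rightrightarrows X_a,\qquad
   X_a\rightrightarrows[\A(b,c)\otimes\A(a,b),X_c] \]
between right adjoints $\Ins(P,Q)\to\D$. Since $G$ preserves the end defining
the hom-objects of $[\A,\V']$, the intersection of these equifiers is
$G_*[\A,\V']$. It is sketchable by \ref{closureprop}.

Let $\G\subseteq\D$ be small and dense. A morphism $h$ of $\V'$ is invertible
if and only if $G[Z,h]$ is invertible for all $Z\in\G$. For a morphism
$\theta$ of $[\A,\V']$ we have
\[ G\bigl[Z,[\A,\V'](\theta,M)\bigr]\cong(G_*[\A,\V'])(Z\otimes\theta,M). \]
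So every small orthogonality class in $[\A,\V']$ is also one in
$G_*[\A,\V']$, where it is reflective by \ref{closureprop}(1). These two
enriched categories have the same underlying ordinary category, so the class
is reflective in $[\A,\V']$ by \ref{orth}.
\end{proof}

\begin{para}\label{ineq}
Over $\DCPO$, a presentation may also contain \emph{inequations} $t\le u$
between transformations $\C(K,U-)\to\C(Z,U-)$. One adds an operation of arity
$K$ and parameter $\two\otimes Z$, with equations saying that its two ends are
$t$ and $u$. This operation is uniquely determined and is preserved by all
homomorphisms.
\end{para}

\begin{egg}[\textbf{Bases}]\label{bases}
Let $\V$ have the reflection property, and let $\T$ be a commutative
$\V$-monad on $\V$ that has a presentation. By \ref{presents}, $\T\Alg$ is
sketchable and so cocomplete. By \cite{Kock,Jac} it is therefore a base, its
adjunction with $\V$ is symmetric monoidal, and its internal homs have
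carriers $\T\Alg(A,B)$. So \ref{transfer} applies. It also applies to any
functor category $[\A,\V]$ under Day convolution, with $G$ given by evaluation
at the unit. Starting from \ref{main}, we obtain the reflection property for
the following bases:
\begin{enumerate}[label=(\arabic*)]
\item The category $\DCPO_\bot$ of pointed dcpos and strict maps, presented by
a constant $\bot$ with $\bot\le x$.
\item The category $\Sup$, presented by adding a binary operation with
$x\vee x=x$ and $x,y\le x\vee y$. Reversing all the inequations gives the
category of preframes.
\item The modules over a commutative monoid in any of these, in particular
over a commutative quantale or a frame.
\item The functors from a small symmetric monoidal enriched category to
$\DCPO$ or to any of the above.
\end{enumerate}
\end{egg}

\begin{egg}[\textbf{Effects with domains of values}]
Take $\C=\V=\DCPO$. Any small family of continuous operations
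$E_i\times[D_i,A]\to A$, with $D_i$ and $E_i$ arbitrary dcpos, together with
any small set of equations and inequations, presents a strong monad. The sum
of two such monads exists by \ref{package}(3). So does their commutative
combination in the sense of \cite{HPP}, since the commutation of operations of
arities $D$ and $D'$ is an equation of arity $D\times D'$.
\end{egg}

\begin{egg}[\textbf{Sketches}]
By \ref{models}, the category of internal categories in $\DCPO$ is cocomplete,
as is the category of models in $\DCPO$ of any small essentially algebraic
theory. Dcpos, sup-lattices, frames, and quantales all form sketchable
$\DCPO$-categories, by \ref{presents}. Hence every presheaf of such objects on
a small site has an associated sheaf.
\end{egg}

\begin{egg}[\textbf{Kan injectivity}]
Let $\Theta$ be a small set of morphisms in a sketchable $\DCPO$-category
$\C$. An object $A$ is \emph{left Kan injective} \cite{ASV} if each
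$\C(\theta,A)$ has a left adjoint $s_\theta$ that is also a section of it.
Being a left adjoint, $s_\theta$ is continuous. So these objects, with the
morphisms that preserve the $s_\theta$, are the algebras for the presentation
with axioms $\C(\theta,A)s_\theta=1$ and $s_\theta\C(\theta,A)\le1$. They are
therefore monadic over $\C$.
\end{egg}

\section{Free algebras as ideal completions}\label{free}

Let $\kappa$ be an uncountable regular cardinal, and let $P=(\Sigma,E)$ be a
presentation in $\C=\V=\CPO_\kappa$ whose arities are $\kappa$-presentable.
Call a $\Sigma$-algebra $A$ \textbf{continuous} if $A$ is a dcpo and its
operations $[J,A]_\kappa\to[\Sigma J,A]_\kappa$ preserve all directed joins.

\begin{theo}\label{comparison}
The continuous $P$-algebras and their continuous homomorphisms are the
algebras and homomorphisms of a presentation $LP$ in $\DCPO$, and for every
$\kappa$-cpo $X$,
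\[ T_{LP}(LX)\cong L(T_PX). \]
Every presentation in $\DCPO$ is isomorphic to one of the form $LP$ for all
sufficiently large $\kappa$. For a dcpo $X$ with $|X|<\kappa$, its free
algebra on $X$ is then $L(T_PX)$.
\end{theo}

\begin{proof}
Let $L\Sigma$ be the signature with arities $LJ$ and parameters $L(\Sigma J)$.
By \ref{Ladj}, its algebras are the continuous $\Sigma$-algebras.

Let $B$ be a $\Sigma$-algebra. By \ref{flat}, the composite
$[J,B]_\kappa\to[\Sigma J,B]_\kappa\to[\Sigma J,LB]_\kappa$ extends uniquely
to a continuous map on $[J,LB]_\kappa$. This makes $LB$ a continuous algebra
and $\eta$ a homomorphism. If $h:B\to A$ is a homomorphism into a continuous
algebra, then so is its extension $\bar h:LB\to A$. Indeed, the two continuous
maps $[J,LB]_\kappa\to[\Sigma J,A]_\kappa$ that must be compared agree on the
image of $[J,B]_\kappa$, and hence everywhere by \ref{flat}. So $LB$ is the
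free continuous algebra on $B$. In particular,
$T_{L\Sigma}(LK)\cong L(T_\Sigma K)$.

By \ref{derived}, an equation of $P$ is a pair $t,u:Z\to T_\Sigma K$. We let
the equations of $LP$ be the pairs $Lt,Lu$. In a continuous algebra $A$, the
map $[K,A]_\kappa\to[Z,A]_\kappa$ induced by $t$ coincides with the one
induced by $Lt$, so it is continuous. The $LP$-algebras are thus the
continuous $P$-algebras. If $B$ is a $P$-algebra, then the continuous maps
that $t$ and $u$ induce on $[K,LB]_\kappa$ agree on the image of
$[K,B]_\kappa$. So they are equal, and $LB$ is a $P$-algebra. Taking $B=T_PX$
and composing the universal properties gives the displayed isomorphism.

Finally, consider a presentation in $\DCPO$, with signature $\Sigma'$ and
equations $Z\rightrightarrows T_{\Sigma'}K$. Suppose that $2^{|Y|}<\kappa$ for
each $Y$ among its arities, its parameters, and these objects $Z$ and
$T_{\Sigma'}K$. Let $\Sigma$ be $\Sigma'$ regarded as a signature in
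$\CPO_\kappa$, so that $L\Sigma\cong\Sigma'$. Then $T_\Sigma K$ embeds in
$L(T_\Sigma K)\cong T_{\Sigma'}K$. It is therefore $\kappa$-small, and the
embedding is invertible. So the given equations are equations over $\Sigma$,
and they define the required $P$.
\end{proof}

The case $\kappa=\aleph_1$ covers the monads of countable rank on
$\omega$-cpos that are used in \cite{HPP}. Among the permitted arities are all
countably based continuous domains $J$, and for these $LJ\cong J$. Indeed,
such a $J$ is a retract of the ideal completion of a countable poset, which is
both the free $\omega$-cpo and the free dcpo on that poset.

\begin{cor}\label{omega}
Let $P$ be a presentation in $\omega$-cpos with countably presentable arities,
and let $X$ be an $\omega$-cpo.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item The free continuous $P$-algebra on $X$ is the poset of $\aleph_1$-ideals
of $T_PX$.
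\item For $s,t\in T_PX$, we have $s\le t$ if and only if
$f^\sharp s\le f^\sharp t$ for every morphism of $\omega$-cpos $f$ from $X$ to
a continuous $P$-algebra.
\item The embedding $T_PX\to L(T_PX)$ is invertible if and only if $T_PX$ has
no strictly increasing $\omega_1$-chain.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is \ref{comparison}, and (2) follows because $\eta$ is an
order-embedding. For (3), a strictly increasing $\omega_1$-chain generates a
non-principal $\aleph_1$-ideal. Conversely, in a non-principal
$\aleph_1$-ideal every countable subset has a strict upper bound, so such a
chain can be built by recursion.
\end{proof}

\section{The failure of boundedness and eleuthericity}\label{limits}

Recall from \cite[\S6.1]{K82} that the underlying category of a locally
bounded base has a proper factorization system $(\mathscr E,\mathscr M)$ and a
generator of \emph{$\alpha$-bounded} objects, for some regular cardinal
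$\alpha$. A morphism from such an object into an $\alpha$-filtered union of
$\mathscr M$-subobjects factors through one of the subobjects.

\begin{prop}\label{notbounded}
None of $\DCPO$, $\DCPO_\bot$, and $\Sup$ is locally bounded.
\end{prop}

\begin{proof}
In each of these categories, the ordinal interval $[0,\alpha]$ is the colimit
of its retracts $[0,\beta]$ with $\beta<\alpha$. For any proper factorization
system, it is therefore their $\alpha$-filtered $\mathscr M$-union. But every
non-initial object has a morphism to $[0,\alpha]$ whose image contains
$\alpha$.
\end{proof}

Now let $\J\subseteq\DCPO$ be a small dense full subcategory. As in
\cite[3.3, 4.1]{LP}, an enriched endofunctor is \emph{$\J$-ary} if it
preserves the colimits weighted by the presheaves $[-,X]:\J^\op\to\DCPO$, and
$\J$ is \emph{eleutheric} if $[J,-]$ is $\J$-ary for each $J\in\J$. Every
$\J$-ary endofunctor is the left Kan extension of its restriction to $\J$
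\cite[4.3]{LP}.

\begin{theo}\label{norank}
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Every small eleutheric subcategory of arities in $\DCPO$ consists of
discrete dcpos.
\item Let $\T$ be the monad on $\DCPO$ presented by an operation
$[\two,A]\to A$ and two unary operations $i,j$, subject only to the inequation
$i(y)\le j(z)$ for $z\le y$. Then $T$ is not the left Kan extension of its
restriction to any small full subcategory.
\end{enumerate}
\end{theo}

\begin{proof}
For a dcpo $Y$ and $z\in Y$, let $C_Y(z)$ be the least down-closed sub-dcpo
containing every element that has a common lower bound with $z$. Let $KY$
consist of two copies $iY$ and $jY$ of $Y$, with the additional relations
$iy\le jz$ for $y\in C_Y(z)$. A directed subset of $KY$ either lies in $iY$ or
has a cofinal subset in $jY$. It follows that $KY$ is a dcpo and that $i$ and
$j$ are continuous.

Suppose that $f,g:Y\to A$ are continuous and that $fy\le gz$ whenever
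$z\le y$. Then $\{y\mid fy\le gz\}$ is a down-closed sub-dcpo containing the
generators of $C_Y(z)$, so $f$ and $g$ induce a continuous map $KY\to A$.
Hence the endofunctor $K$ is a pointwise coinserter of a pair
$[\two,-]\rightrightarrows\mathrm{Id}+\mathrm{Id}$. Put $M=[\two,K-]$.

Let $\J$ be any small full subcategory, and let $\lambda$ be an infinite
regular cardinal greater than the cardinality of each of its objects. Define a
dcpo $X$ as follows. It contains a chain $(c_\alpha)_{\alpha\le\lambda}$,
maximal elements $a_\alpha$ for $\alpha<\lambda$, and minimal elements $p$ and
$x$. Its order is generated by that of the chain and by
\[ c_\alpha\le a_\alpha,\qquad p\le a_\alpha,\qquad x\le c_\lambda . \]
For $\beta<\lambda$, let $X_\beta$ be the sub-dcpo obtained by deleting the
$a_\alpha$ with $\alpha\ge\beta$. Every $f:J\to X$ with $J\in\J$ factors
through some $X_\beta$.

The set $C_X(p)$ contains each $a_\alpha$, hence each $c_\alpha$ with
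$\alpha<\lambda$, hence $c_\lambda$, and hence $x$. So $w=(ix,jp)$ is an
element of $MX$. On the other hand,
\[ C_{X_\beta}(p)\subseteq\{p\}\cup\{a_\alpha\mid\alpha<\beta\}
   \cup\{c_\alpha\mid\alpha\le\beta\}, \]
so $w$ is not in the image of any $MX_\beta$. Moreover, every directed set
with join $w$ contains $w$. Indeed, its first coordinates all equal the
minimal element $ix$, and one of its second coordinates lies in $jX$ below
$jp$, and so equals $jp$. We conclude:
\begin{equation}\label{missed}
MX\setminus\{w\}\text{ is a sub-dcpo containing the image of }Mf
\text{ for all }f:J\to X,\ J\in\J .
\end{equation}
A colimit cocone cannot factor through a proper sub-dcpo. So the canonical map
$\int^{J\in\J}[J,X]\times MJ\to MX$ is not invertible, and $M$ is not the left
Kan extension of its restriction to $\J$.

(1) Suppose that $\J$ is eleutheric and contains a dcpo $J$ with elements
$u<v$. Sending $\dn u$ to $u$ and everything else to $v$ exhibits $\two$ as a
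retract of $J$. The $\J$-ary endofunctors include the identity and are closed
under retracts, pointwise colimits, and composition. So $[\two,-]$, $K$, and
$M$ are all $\J$-ary, contradicting the preceding paragraph.

(2) The $\T$-algebras are the algebras for the endofunctor $H=K+[\two,-]$, so
$T\cong\mathrm{Id}+HT$ by Lambek's lemma. Both $[\two,-]$ and $K$ preserve
binary coproducts. Hence $T\cong\mathrm{Id}+H+HH+HHHT$, and $M$ is a coproduct
summand of $HH$ and thus of $T$. So \eqref{missed} holds with $T$ in place of
$M$, and the same conclusion follows.
\end{proof}

We end with two examples concerning our own hypotheses. Both use the theorem
of Gaifman and Hales \cite{Gai,Hal} that there are arbitrarily large countably
generated complete Boolean algebras.

\begin{egg}[\textbf{Enrichment is needed}]\label{needenrich}
In the sketchable $\DCPO$-category of frames, consider the morphism from the
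free frame on one generator to the free frame on one complemented generator.
The frames orthogonal to it in the \emph{ordinary} sense are the complete
Boolean algebras. They are not reflective, since a reflection of the free
frame on $\mathbb N$ would map onto every countably generated one.
\end{egg}

\begin{egg}[\textbf{Sketchability is needed}]\label{needsketch}
Theorem \ref{presents} fails over $\DCPO$ if $\C$ is merely complete and
cocomplete with a small dense subcategory. To see this, work in the arrow
category of $\DCPO$. For a directed poset $I$, let $I_d$ be its underlying
discrete dcpo and $\Idl\,I$ its ideal completion. Let
\[ \theta_I:(I_d\to\Idl\,I)\longrightarrow(I_d+1\to\Idl\,I) \]
be the inclusion, where the new point is sent to the greatest ideal. Let $\C$
be the enriched orthogonality class determined by all the $\theta_I$ and by
$(1+1\to1)\to(1\to1)$. Thus $g:D\to X$ lies in $\C$ when $g$ is injective and,
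for each $I$, the map $(d_i)\mapsto\bigvee_igd_i$ on the dcpo of families
$(d_i)\in D^{I_d}$ with $(gd_i)$ monotone lifts to a continuous map into $D$.

Any morphism from $D_0\to X_0$ to such a $g$ factors through
$g^{-1}(X_1)\to X_1$, where $X_1$ is the sub-dcpo generated by the image of
$X_0$. This object again lies in $\C$. Each element of $X_1$ is a join of
elements of that image, so $|X_1|\le2^{|X_0|}$. By the adjoint functor theorem
and \ref{orth}, $\C$ is reflective. It is therefore complete and cocomplete
and has a small dense subcategory.

The functors sending $g$ to $D^n$, to $X$, and to $\{(d,d')\mid gd\le gd'\}$
are representable on $\C$. So there is a presentation in $\C$ whose operations
make $D$ a Boolean algebra, with the further axioms that $gd\le g(d\vee d')$
and that $d\vee d'=d'$ whenever $gd\le gd'$. In any algebra, $g$ identifies
the Boolean order on $D$ with a sub-dcpo of $X$. Hence $D$ is a complete
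Boolean algebra, and homomorphisms preserve its joins. Conversely, every
complete Boolean algebra $B$ gives an algebra $B_d\to B$. A free algebra on
the object representing $g\mapsto D^{\mathbb N}$ would thus map onto every
countably generated $B$, which is impossible.
\end{egg}

\section{Summary of main results}\label{summary}

\begin{theo}
Let $\V$ be $\DCPO$, $\DCPO_\bot$, $\Sup$, or any other base listed in
\ref{bases}. Let $\C$ be a sketchable $\V$-category, and let $\J$ be any small
set of objects of $\C$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Small orthogonality classes in $\C$ are reflective, and so are the
models in $\C$ of small weighted limit sketches
\textnormal{(\ref{main}, \ref{closureprop}, \ref{models}, \ref{transfer})}.
\item Every $\J$-presentation presents a $\V$-monad, whose $\V$-category of
algebras is again sketchable \textnormal{(\ref{presents})}. If $\J$ is dense,
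it is strongly amenable \textnormal{(\ref{amenable})}.
\item The category of monads with a $\J$-presentation is equivalent to that of
$\J$-relative monads, is monadic over $\J$-signatures, and has small algebraic
colimits \textnormal{(\ref{package})}.
\end{enumerate}
When $\C=\V=\DCPO$, the following also hold.
\begin{enumerate}[label=\textnormal{(\arabic*)},start=4]
\item Each free algebra is the $\kappa$-ideal completion of a free algebra in
$\kappa$-cpos, for all sufficiently large regular $\kappa$. If the
presentation comes from one in $\omega$-cpos with countably presentable
arities, and the generators come from an $\omega$-cpo, then one may take
$\kappa=\aleph_1$ \textnormal{(\ref{comparison}, \ref{omega})}.
\item No small eleutheric subcategory of arities contains a non-discrete
object, and there is a finitely presented monad that is not $\J$-ary for any
small subcategory of arities $\J$ \textnormal{(\ref{norank})}. \qed
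\end{enumerate}
\end{theo}

\begin{thebibliography}{99}\small

\bibitem{AJ} S.~Abramsky and A.~Jung, \emph{Domain theory}, Handbook of Logic
in Computer Science, vol.~3, Oxford University Press, 1994.

\bibitem{ADV} J.~Ad\'amek, M.~Dost\'al, and J.~Velebil, \emph{Sifted colimits,
strongly finitary monads and continuous algebras}, arXiv:2301.05730.

\bibitem{ANR} J.~Ad\'amek, E.~Nelson, and J.~Reiterman, \emph{The Birkhoff
variety theorem for continuous algebras}, Algebra Universalis \textbf{20}
(1985), 328--350.

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and
accessible categories}, Cambridge University Press, 1994.

\bibitem{ASV} J.~Ad\'amek, L.~Sousa, and J.~Velebil, \emph{Kan injectivity in
order-enriched categories}, Math. Structures Comput. Sci. \textbf{25} (2015).

\bibitem{ACU} T.~Altenkirch, J.~Chapman, and T.~Uustalu, \emph{Monads need not
be endofunctors}, Log. Methods Comput. Sci. \textbf{11} (2015).

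\bibitem{AM} N.~Arkor and D.~McDermott, \emph{The nerve theorem for relative
monads}, arXiv:2404.01281.

\bibitem{BG} J.~Bourke and R.~Garner, \emph{Monads and theories}, Adv. Math.
\textbf{351} (2019).

\bibitem{CR} B.~Chorny and J.~Rosick\'y, \emph{Class-locally presentable and
class-accessible categories}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{CWG} S.~van Collem, N.~van der Weide, and H.~Geuvers, \emph{Initial
algebras of domains via quotient inductive-inductive types}, arXiv:2509.10187.

\bibitem{Dub} E.~J. Dubuc, \emph{Kan extensions in enriched category theory},
Lecture Notes in Mathematics, vol.~145, Springer, 1970.

\bibitem{Gai} H.~Gaifman, \emph{Infinite Boolean polynomials I}, Fund. Math.
\textbf{54} (1964), 229--250.

\bibitem{Hal} A.~W. Hales, \emph{On the non-existence of free complete Boolean
algebras}, Fund. Math. \textbf{54} (1964), 45--66.

\bibitem{HPP} M.~Hyland, G.~Plotkin, and J.~Power, \emph{Combining effects:
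sum and tensor}, Theoret. Comput. Sci. \textbf{357} (2006).

\bibitem{Jac} B.~Jacobs, \emph{Semantics of weakening and contraction}, Ann.
Pure Appl. Logic \textbf{69} (1994).

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory
of Grothendieck}, Mem. Amer. Math. Soc. \textbf{51} (1984), no.~309.

\bibitem{JMV} A.~Jung, M.~A. Moshier, and S.~Vickers, \emph{Presenting dcpos
and dcpo algebras}, Electron. Notes Theor. Comput. Sci. \textbf{218} (2008).

\bibitem{K80} G.~M. Kelly, \emph{A unified treatment of transfinite
constructions for free algebras, free monoids, colimits, associated sheaves,
and so on}, Bull. Austral. Math. Soc. \textbf{22} (1980).

\bibitem{K82} G.~M. Kelly, \emph{Basic concepts of enriched category theory},
Cambridge University Press, 1982.

\bibitem{KP} G.~M. Kelly and A.~J. Power, \emph{Adjunctions whose counits are
coequalizers, and presentations of finitary enriched monads}, J. Pure Appl.
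Algebra \textbf{89} (1993).

\bibitem{Kock} A.~Kock, \emph{Closed categories generated by commutative
monads}, J. Austral. Math. Soc. \textbf{12} (1971).

\bibitem{Lack} S.~Lack, \emph{On the monadicity of finitary monads}, J. Pure
Appl. Algebra \textbf{140} (1999).

\bibitem{Law} F.~W. Lawvere, \emph{Functorial semantics of algebraic
theories}, Ph.D. thesis, Columbia University, 1963.

\bibitem{LP} R.~B.~B. Lucyshyn-Wright and J.~Parker, \emph{Presentations and
algebraic colimits of enriched monads for a subcategory of arities},
arXiv:2201.03466.

\bibitem{LP2} R.~B.~B. Lucyshyn-Wright and J.~Parker, \emph{Diagrammatic
presentations of enriched monads and varieties for a subcategory of arities},
arXiv:2207.05184.

\bibitem{LP3} R.~B.~B. Lucyshyn-Wright and J.~Parker, \emph{Enriched
structure--semantics adjunctions and monad--theory equivalences for
subcategories of arities}, arXiv:2305.07076.

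\bibitem{Mad} J.~J. Madden, \emph{$\kappa$-frames}, J. Pure Appl. Algebra
\textbf{70} (1991).

\bibitem{Mes} J.~Meseguer, \emph{Order completion monads}, Algebra Universalis
\textbf{16} (1983), 63--82.

\bibitem{Par} J.~Parker, \emph{Strongly finitary monads and multi-sorted
varieties enriched in cartesian closed concrete categories}, arXiv:2310.04587.

\bibitem{Pos} L.~Positselski, \emph{Notes on limits of accessible categories},
arXiv:2310.16773.

\bibitem{Ste} G.~Stefanich, \emph{Presentable $(\infty,n)$-categories},
arXiv:2011.03035.

\bibitem{Wol} H.~Wolff, \emph{$V$-cat and $V$-graph}, J. Pure Appl. Algebra
\textbf{4} (1974).

\end{thebibliography}

\end{document}
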